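\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Completion of Choice by Diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\In}{\subseteq}
\newcommand{\prefix}{\sqsubseteq}
\newcommand{\mto}{\rightrightarrows}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\zero}{\widehat{0}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\Tot}{\mathsf{T}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\ConC}{\mathsf{CC}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\PCC}{\mathsf{PCC}}
\newcommand{\KN}{\mathsf{K}_\IN}
\newcommand{\WFT}{\mathsf{WFT}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\nleqW}{\not\leq_{\mathrm{W}}}
\newcommand{\lW}{<_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}
\newcommand{\leqSW}{\leq_{\mathrm{sW}}}
\newcommand{\equivSW}{\equiv_{\mathrm{sW}}}

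\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
Brattka and Gherardi proved that choice on Baire space, its completion, its
totalization and the compositional product of choice with either of the latter
two form a strictly increasing chain in the Weihrauch lattice. We give a short
and elementary proof of this theorem. All three separations come from one closed
set that is defined in terms of its own name. The proof needs no jumps, no
theory of co-complete problems and no descriptive set theory. The same argument
shows that choice on the natural numbers and choice on the real line are
incomplete. We also treat the other basic choice problems directly, and we
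correct the classification of compact choice on the natural numbers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Many problems in Weihrauch complexity are classified by comparison with a choice
problem (see the survey~\cite{BGP21}). The choice problem $\Ch_X$ of a space $X$
asks for a point in a non-empty closed set $A\In X$, given an enumeration of the
complement of $A$. There are two natural ways to drop the premise
$A\neq\emptyset$. The \emph{totalization} $\TC_X$ has to return some point of $X$
even if $A$ is empty. The \emph{completion} $\overline{\Ch_X}$, introduced
in~\cite{BG20}, is also allowed to stall in this case. A problem is called
\emph{complete} if it is Weihrauch equivalent to its completion.

Brattka and Gherardi~\cite{BG21} investigated which choice problems are complete.
Their study culminates in the following
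result~\cite[Theorem~11.6]{BG21}:\footnote{All references to~\cite{BG21} are to
the arXiv version.}
\[
\Ch_{\IN^\IN}\lW\overline{\Ch_{\IN^\IN}}\lW\TC_{\IN^\IN}\lW
\Ch_{\IN^\IN}*\overline{\Ch_{\IN^\IN}}\equivW\Ch_{\IN^\IN}*\TC_{\IN^\IN}.
\]
The purpose of this article is to give a simpler proof of it.

The proof in~\cite{BG21}, which is the only proof of the whole chain that we know
of, separates these degrees with the problem $\WFT$ of deciding whether a closed
set is empty. A construction with cluster points shows that $\WFT$ is equivalent
to its jump. A general criterion for jumps then shows that $\WFT$ is co-total and
that its Sierpi\'nski-valued version is co-complete. This leaves the claim
$\WFT\nleqW\Ch_{\IN^\IN}$, which is derived from the $\Pi^1_1$--completeness of
wellfoundedness and the Borel measurability of the functions below
$\Ch_{\IN^\IN}$.

We replace these steps by one observation (Lemma~\ref{lem:diagonal}): a reduction
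that recognizes emptiness with the help of a choice query must, on some name of
the empty set, ask about the empty set. On this input every answer to the query
is admissible, and continuity gives a contradiction at once.

We indicate where the ingredients come from.

\begin{enumerate}
\item[(a)] Neumann and Pauly~\cite{NP18} studied $\TC_\IN$. Kihara, Marcone and
Pauly~\cite{KMP20} introduced $\TC_{\IN^\IN}$ and proved
$\Ch_{\IN^\IN}\lW\TC_{\IN^\IN}$.
\item[(b)] From~\cite{BG21} we keep the two separating problems, their upper
bounds and the use of closure under composition. Our two continuity arguments are
short forms of steps in the proof of~\cite[Proposition~4.21]{BG21}. No result
of~\cite{BG21} is assumed.
\item[(c)] The self-reference is an instance of the recursion theorem for
precomplete representations of Kreitz and Weihrauch~\cite{KW85}, which we carry
out by hand. The diagonalization is modeled on the classical one that shows that
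wellfoundedness is not analytic (see~\cite{Kec95}). The closest work in method is
that of Andrews, Lempp, Marcone, Miller and Valenti~\cite[Section~3]{ALM24}, who
use self-referential instances to analyze their totalizing jump.
\end{enumerate}

In section~\ref{sec:completion} we fix the notation and prove the reductions in
the chain, and in section~\ref{sec:Baire} we prove the separations. These two
sections contain the entire proof of the theorem. The remaining ones cover the
other problems that are listed as complete or incomplete in the introduction
of~\cite{BG21}. In section~\ref{sec:natural} we apply the same proof to $\Ch_\IN$
and $\Ch_\IR$. Section~\ref{sec:compact} deals with compact spaces, where one
entry of that list has to be corrected, and section~\ref{sec:positive} deals with
sets of positive measure.

\section{Completion and Totalization}
\label{sec:completion}

We write $\prefix$ for the prefix relation and $\zero$ for the constant zero
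sequence. For $p\in\IN^\IN$ we obtain $p+1$ by increasing all digits by one. We
obtain the finite or infinite sequence $p-1$ by deleting all zeros and decreasing
the other digits by one.

A \emph{problem} is a partial multi-valued map $f:\In X\mto Y$ between
represented spaces. An \emph{instance} of $f$ is a name of a point $x\in\dom(f)$,
and an \emph{answer} to it is a name of a point in $f(x)$. We recall that
$f\leqW g$ holds if and only if there are computable $K,H$ such that $K$ maps
each instance $p$ of $f$ to an instance of $g$, and $H(p,r)$ is an answer to $p$
for every answer $r$ to $K(p)$. If $H$ does not use $p$, then we write
$f\leqSW g$.

\begin{definition}[Completion and totalization]
For a represented space $X$ let $\overline{X}:=X\cup\{\bot\}$, where $p$ names
$x\in X$ if $p-1$ is a name of $x$ in $X$, and all other $p$ name the new point
$\bot$. The problems $\overline{f}:\overline{X}\mto\overline{Y}$ and
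$\Tot f:X\mto Y$ agree with $f:\In X\mto Y$ on $\dom(f)$. Elsewhere their sets of
values are $\overline{Y}$ and $Y$, respectively.
\end{definition}

The \emph{compositional product} $f*g$ is the largest degree of a composition
$f_0\circ g_0$ with $f_0\leqW f$ and $g_0\leqW g$. It bounds every problem that
can be solved by one query to $g$ followed by one query to $f$. We use the
following standard rules, none of which is a separation result.

\begin{fact}[Basic rules]
\label{fact:rules}\
\begin{enumerate}
\item $f\leqW g$ implies $\overline{f}\leqW\overline{g}$, and likewise for
$\leqSW$ \cite[Corollary~5.3]{BG20}.
\item The product $*$ is well-defined, monotone and associative~\cite{BP18}.
\item $\Ch_X*\Ch_X\equivW\Ch_X$ for $X=\IN^\IN$, $X=\IN$ and $X=\IN\times2^\IN$
\cite[Theorem~7.3, Corollary~7.6]{BBP12}.
\end{enumerate}
\end{fact}

By (1) we are free to pass to equivalent representations. We represent $\IN^\IN$
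by the identity. For closed sets we fix an effective list $w_1,w_2,\dots$ of all
non-empty words over $\IN$, and we regard every $p\in\IN^\IN$ as a name of
\[
A_p:=\IN^\IN\setminus\bigcup_{p(i)\neq0}w_{p(i)}\IN^\IN.
\]
Thus $0$ is a blank. For every word $w$ we have $A_{w\zero}\neq\emptyset$, since
finitely many words have only finitely many first digits. As usual, a name of a
set $D_p\In\IN^\IN$ can be computed from $p$ whenever $x\notin D_p$ is
semidecidable in $(p,x)$: one lists the non-empty prefixes of $x$ that suffice to
make the semidecision procedure halt.

We abbreviate $\Ch:=\Ch_{\IN^\IN}$. We can assume that $\overline{\Ch}$ receives
ordinary names of closed sets as inputs. Indeed, $p+1$ names $A_p$ in the
completion. Conversely, given a name in the completion, we decrease its non-zero
digits by one and keep its zeros. The result is an ordinary name of the same set,
unless the input named $\bot$, in which case all answers are correct anyway.
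Hence our three problems have the following answers to an input $p$.
\[
\begin{array}{l|ll}
 & A_p\neq\emptyset & A_p=\emptyset\\\hline
\Ch & \text{all } x\in A_p & \text{($p$ is not an instance)}\\
\overline{\Ch} & \text{all $r$ with } r-1\in A_p\quad & \text{all } r\in\IN^\IN\\
\TC & \text{all } x\in A_p & \text{all } x\in\IN^\IN
\end{array}
\]

\begin{lemma}[Reductions]
\label{lem:reductions}
$\Ch\leqW\overline{\Ch}\leqW\TC\leqW\Ch*\overline{\Ch}\equivW\Ch*\TC$.
\end{lemma}
\begin{proof}
For the first two reductions we pass on the input and convert the answer by
$r\mapsto r-1$ and $x\mapsto x+1$, respectively. For the third one we ask
$\overline{\Ch}$ for an answer $r$ to $p$, and then we ask $\Ch$ for a point in
$\{x:r-1\prefix x\}$. This set is non-empty, a name of it can be computed from
$r$, and it equals $\{r-1\}\In A_p$ if $A_p\neq\emptyset$. Now
Fact~\ref{fact:rules} yields
$\Ch*\overline{\Ch}\leqW\Ch*\TC\leqW\Ch*\Ch*\overline{\Ch}\equivW\Ch*\overline{\Ch}$.
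\end{proof}

\section{Choice on Baire Space}
\label{sec:Baire}

The idea of the following lemma is to form a closed set whose points are the
certificates of its own emptiness. By $tx$ we denote the sequence $x$ with the
number $t$ put in front.

\begin{lemma}[Diagonalization]
\label{lem:diagonal}
Let $K:\IN^\IN\to\IN^\IN$ be computable, and let $M$ be a machine such that for
all $p\in\IN^\IN$ and all $x\in A_{K(p)}$
\[
M\text{ halts on }(p,x)\iff A_p=\emptyset.
\]
Then for every $n\in\IN$ there is a $p$ with $0^n\prefix p$ and
$A_p=A_{K(p)}=\emptyset$.
\end{lemma}
\begin{proof}
Non-membership in
\[
D_p:=\{tx: x\in A_{K(p)}\text{ and $M$ halts on $(p,x)$ within $t$ steps}\}
\]
is semidecidable, so some machine transforms each $p$ into a name of $D_p$. We
let this machine write $0^n$ first and an extra $0$ before each of its steps.
This does not change the set that is named, and now the $k$--th output digit is
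always written before the $k$--th input digit is read. Hence we can feed the
machine its own output. We obtain a $p$ with $0^n\prefix p$ and $A_p=D_p$.

If $tx\in A_p$, then $x\in A_{K(p)}$ and $M$ halts on $(p,x)$, so
$A_p=\emptyset$, which is absurd. Thus $A_p=\emptyset$. If there were an
$x\in A_{K(p)}$, then $M$ would therefore halt on $(p,x)$ within some number $t$
of steps, and $tx\in A_p$ would follow. Thus $A_{K(p)}=\emptyset$.
\end{proof}

The \emph{wellfounded tree problem} $\WFT$ maps a closed set $A\In\IN^\IN$ to $1$
if $A=\emptyset$ and to $0$ otherwise. The problem $\WFT_\IS$ is the same map
with values in Sierpi\'nski space, so it only asks to semidecide emptiness. That
is, a reduction of $\WFT_\IS$ consists of a computable $K$ and a machine $M$ such
that for all $p$ and all answers $r$ to $K(p)$, the machine halts on $(p,r)$ if
and only if $A_p=\emptyset$. The next statement is
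\cite[Proposition~11.4]{BG21}.

\begin{proposition}[Wellfoundedness]
\label{prop:WFT}\
\begin{enumerate}
\item $\WFT_\IS\leqW\TC$ and $\WFT_\IS\nleqW\overline{\Ch}$.
\item $\WFT\leqW\Ch*\TC$ and $\WFT\nleqW\TC$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $x$ is an answer of $\TC$ to $p$, then $A_p=\emptyset\iff x\notin A_p$, and
the latter is semidecidable. One query to $\Ch$ decides whether this semidecision
halts: we ask for a $y$ such that either $y(0)=0$ and it never halts, or $y(0)>0$
and it halts within $y(0)$ steps. This proves both reductions, and we turn to the
separations.

(1) Suppose that $K,M$ witness $\WFT_\IS\leqW\overline{\Ch}$. We apply
Lemma~\ref{lem:diagonal} to the machine that runs $M$ on $(p,x+1)$, and we get a
$p$ with $A_p=A_{K(p)}=\emptyset$. Then $\zero$ is an answer to $K(p)$, so $M$
halts on $(p,\zero)$, having read only some prefixes $w$ and $0^m$. Let
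$q:=w\zero$ and let $r$ be an answer of $\overline{\Ch}$ to $K(q)$. Then $0^mr$
is also an answer, and $M$ halts on $(q,0^mr)$. This contradicts
$A_q\neq\emptyset$.

(2) Suppose that $K,H$ witness $\WFT\leqW\TC$, and let $y$ be an answer to
$K(\zero)$. Since $A_{\zero}\neq\emptyset$, the computation of $H(\zero,y)$
returns $0$, having read only some prefix $0^n$ of its first argument. We apply
Lemma~\ref{lem:diagonal} to the machine that halts when $H$ returns $1$, and we
get a $p$ with $0^n\prefix p$ and $A_p=A_{K(p)}=\emptyset$. Then $y$ is an answer
to $K(p)$, and $H(p,y)$ returns $0$. This contradicts $A_p=\emptyset$.
\end{proof}

The theorem of Brattka and Gherardi follows.

\begin{theorem}[Choice on Baire space]
\label{thm:Baire}
\[
\Ch_{\IN^\IN}\lW\overline{\Ch_{\IN^\IN}}\lW\TC_{\IN^\IN}\lW
\Ch_{\IN^\IN}*\overline{\Ch_{\IN^\IN}}\equivW\Ch_{\IN^\IN}*\TC_{\IN^\IN}.
\]
\end{theorem}
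\begin{proof}
Lemma~\ref{lem:reductions} provides the reductions and the equivalence. The
second and third reductions are strict by Proposition~\ref{prop:WFT}. So is the
first, since $\overline{\Ch}\leqW\Ch$ would imply
$\TC\leqW\Ch*\overline{\Ch}\leqW\Ch*\Ch\equivW\Ch\leqW\overline{\Ch}$.
\end{proof}

\section{Choice on the Natural Numbers and on Euclidean Space}
\label{sec:natural}

The proof above only needs the first digit of a point to be unbounded. Hence it
also yields \cite[Corollary~8.3]{BG21} and the part of
\cite[Proposition~10.1]{BG21} on $\Ch_\IR$, which have separate proofs there.

\begin{corollary}[Unbounded spaces]
Theorem~\ref{thm:Baire} holds with $\IN$ or $\IN\times2^\IN$ in place of
$\IN^\IN$. In particular, $\Ch_\IN$ and $\Ch_\IR$ are incomplete.
\end{corollary}
\begin{proof}
We identify the two spaces with $X=\IN\times E^\IN\In\IN^\IN$ for $E=\{0\}$ and
$E=\{0,1\}$, respectively. We let points range over $X$, and we replace $A_p$ by
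$A_p\cap X$. Then $A_{w\zero}\neq\emptyset$ still holds, and only two changes are
required. In Lemma~\ref{lem:reductions}, before we form $\{x:r-1\prefix x\}$, we
replace by $0$ each digit of $r-1$ after the first one that is not in $E$. In
Lemma~\ref{lem:diagonal} we read $tx$ as $\langle t,x(0)\rangle x(1)x(2)\dots$,
using a computable pairing bijection. The claim on $\Ch_\IR$ follows from
Fact~\ref{fact:rules}(1) and $\Ch_\IR\equivW\Ch_{\IN\times2^\IN}$
\cite[Corollary~4.9]{BBP12}.
\end{proof}

\section{Choice on Compact Spaces}
\label{sec:compact}

By $\Ch_n$ we denote choice on $\{0,\dots,n-1\}$. The problem $\Ch_0$ is
incomplete because it has no instances, whereas its completion has. By
$\ConC_{[0,1]}$ we denote the restriction of $\Ch_{[0,1]}$ to intervals.

It is convenient to name intervals as follows. A \emph{rational interval} is a
set $[a,b]\In[0,1]$ with rational $a<b$. We read $p\in\IN^\IN$ as a list of
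rational intervals with $0$ as a blank. Starting from $[0,1]$, we accept an entry
if it is contained in the last accepted one, and $I_p$ denotes the intersection
of all accepted intervals. Clearly, the complement of $I_p$ can be enumerated
from $p$. Conversely, given the complement of a non-empty closed interval $I$, we
can by compactness enumerate the rational intervals that contain $I$ in their
interior relative to $[0,1]$. Their successive intersections form a $p$ with
$I_p=I$. So these names are equivalent to the usual ones.

The next proof is essentially that of \cite[Propositions~6.1, 6.3 and~6.6]{BG21}.

\begin{proposition}[Complete choice problems]
$\overline{f}\equivSW f$ holds for $f=\Ch_n$ with $n\geq1$, for $f=\Ch_{2^\IN}$
and for $f=\ConC_{[0,1]}$.
\end{proposition}
\begin{proof}
The reduction $f\leqSW\overline{f}$ is clear. As in
section~\ref{sec:completion}, we can assume that $\overline{f}$ receives ordinary
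lists with blanks. It suffices to turn each list into an instance of $f$ without
changing those that already are instances, since an answer $r$ of $f$ then yields
the answer $r+1$ of $\overline{f}$. For $\ConC_{[0,1]}$ every list is an
instance. In the other cases we replace by a blank each listed basic clopen set
that would cover the space together with those kept so far. This test is
decidable, and the resulting closed set is non-empty by compactness.
\end{proof}

Compact choice $\KN$ is stated to be complete in \cite[Corollary~6.5]{BG21}. This
is not correct, because an instance of $\KN$ has to commit to a bound after
finite time. The proof of \cite[Theorem~11.6]{BG21} is not affected.

\begin{proposition}[Compact choice]
$\KN$ is incomplete.
\end{proposition}
\begin{proof}
We have $\KN\equivW f:=\bigsqcup_{n}\Ch_n$
\cite[proof of Proposition~10.9]{BGM12}, where an instance of $f$ is a number $n$
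followed by an instance of $\Ch_n$. Suppose that $K,H$ witness
$\overline{f}\leqW f$. Since $\zero$ is an instance of $\overline{f}$, some
prefix $0^k$ determines the first digit $m$ of $K(\zero)$. For each instance $p$
of $f$, the sequence $0^k(p+1)$ names the same point in the completion. Hence
$\Ch_{m+1}\leqW f\leqW\Ch_m$, contradicting $\Ch_m\lW\Ch_{m+1}$
\cite[Theorem~5.4]{Wei92}.
\end{proof}

\section{Positive Choice}
\label{sec:positive}

The problems $\PC_X$ and $\PCC_{[0,1]}$ are the restrictions of $\Ch_X$ and
$\ConC_{[0,1]}$ to sets of positive measure, where we use the Lebesgue measure on
$[0,1]$ and the uniform measure $\mu$ on $2^\IN$. The following separation is
obtained in \cite[Proposition~7.2]{BG21} by inspection of the proof of
\cite[Proposition~15.1]{BGH15}. The idea of splitting the measure among disjoint
subintervals goes back to that proof.

\begin{proposition}[Positive choice]
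$\overline{\PCC_{[0,1]}}\nleqW\PC_{2^\IN}$.
\end{proposition}
\begin{proof}
Suppose that $K,H$ witness a reduction, where the inputs are again ordinary names
$p$ of intervals $I_p$. For every $p$ the set $B_p\In2^\IN$ named by $K(p)$ has
positive measure. Compactness of $2^\IN\setminus V$ shows:
\begin{equation}
\{p:B_p\In V\}\text{ is open for every open }V\In2^\IN.\tag{$\dagger$}
\end{equation}
We call a word $w$ \emph{$c$--small} if some open $V$ with $\mu(V)<c$ contains
$B_p$ for all $p$ that extend $w$. The empty word is $2$--small. We show that
every $c$--small $w$ has a $\frac{c}{2}$--small extension. By iteration this
yields a $p$ with $\mu(B_p)=0$, which is a contradiction.

Let $p:=w\zero$. Then $I_p$ is a rational interval, so it contains disjoint
rational intervals $J_0,J_1$. Let $U_{i,k}$ be the open set of all $x\in2^\IN$
such that the output of $H(p,x)$ after $k$ steps cannot be extended to a name of
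a point in $J_i$. For $x\in B_p$ the sequence $H(p,x)$ names a real number, and
this number lies outside of $J_0$ or outside of $J_1$. Hence compactness gives a
$k$ with $B_p\In U_{0,k}\cup U_{1,k}$. By~$(\dagger)$ there is an $l\geq k$ such
that $B_q\In U_{0,k}\cup U_{1,k}$ for all $q$ that extend $w0^l$.

Let $q_i$ be a name of $J_i$ that extends $w0^l$. The first $k$ steps of $H$ do
not distinguish $q_i$ from $p$, so correctness of the reduction implies
$B_{q_i}\cap U_{i,k}=\emptyset$. Thus $B_{q_0}$ and $B_{q_1}$ are disjoint
subsets of $V$. One of them has measure less than $\frac{c}{2}$ and hence lies in
an open set of measure less than $\frac{c}{2}$. By~$(\dagger)$ every sufficiently
long prefix of the corresponding $q_i$ is $\frac{c}{2}$--small.
\end{proof}

We have $\PCC_{[0,1]}\leqW\PC_{[0,1]}\equivW\PC_{2^\IN}$
\cite[Proposition~8.2]{BGH15}. Together with Fact~\ref{fact:rules}(1) this
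settles the last two problems on the list.

\begin{corollary}
$\PCC_{[0,1]}$ and $\PC_{2^\IN}$ are incomplete.
\end{corollary}

\end{document}
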